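\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OH}{\mathcal O}

\title{On the mixed Hodge numbers of smooth affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \textit{mixed Hodge numbers} $h_k^{p,q}$ of a smooth complex variety are symmetric in $p,q$ and vanish unless $p,q\leq k\leq p+q$. We prove that in any given degree $k\geq 1$ there is no other restriction, even for affine varieties of dimension $k+1$. We also show that the numbers with $p,q<k$, together with those of degree one, can be prescribed in all degrees at once, by a smooth affine variety which has no further reduced rational cohomology. The main tool is a modification which makes the action of a finite abelian group on a smooth affine variety free without changing the invariant cohomology in any degree.
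\end{abstract}

\maketitle

\section*{Introduction}

The \textit{mixed Hodge polynomial} of a complex algebraic variety $X$ is
\[
P(X):=\sum_{k,p,q} h_k^{p,q}(X)\, t^k u^p v^q,\qquad
h_k^{p,q}(X):=\dim \mathrm{Gr}_F^p\,\mathrm{Gr}^W_{p+q}H^k(X,\C).
\]
If $X$ is smooth, then by Deligne \cite[3.2.15]{Del71} only monomials with
\begin{equation}\label{range}
p\leq k,\qquad q\leq k,\qquad p+q\geq k
\end{equation}
occur. We call a polynomial \textit{admissible} if its coefficients are non-negative integers, it is symmetric in $u$ and $v$, its constant term is $1$ and its monomials satisfy \eqref{range}. The \textit{degree} of a monomial always means the exponent $k$.

For projective manifolds, deciding which Hodge numbers occur is part of the \textit{construction problem} raised by Simpson \cite{Sim04}. Schreieder \cite[Theorem 1]{Sch15} realized all symmetric collections of a fixed degree $k$, in each dimension $n\geq k+1$, under a quadratic lower bound on the central number when $k$ is even. Arapura \cite{Ara16} realized arbitrary Hodge numbers by direct summands of cohomology groups. Paulsen and Schreieder \cite{PS19} solved the problem for the whole Hodge diamond modulo an integer.

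All these results concern pure Hodge structures. Here we study the problem for open varieties:

\smallskip
\begin{center}
\textit{Which admissible polynomials come from smooth varieties?}
\end{center}
\smallskip

\noindent We know of no earlier answer, even for the terms of one arbitrary degree.

As in the projective case, two kinds of terms have to be distinguished. A monomial of degree $k\geq1$ satisfying \eqref{range} is \textit{outer} if $\max(p,q)=k$ and \textit{inner} otherwise. The outer terms count logarithmic $k$-forms and their conjugates. For $k\geq 0$ and $p\geq q$ subject to \eqref{range} we define the \textit{elementary polynomial}
\[
E_k^{p,q}:=\begin{cases} t^k(u^pv^q+u^qv^p) & \text{if } p>q,\\ t^ku^pv^p & \text{if } p=q.\end{cases}
\]
Every admissible polynomial is a sum of elementary ones. We can now state our result.

\begin{theorem}\label{main}
Let $P$ be an admissible polynomial.
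\begin{itemize}
\item[i)] If $P$ has no outer term of degree $k\geq2$, then $P=P(X)$ for a smooth affine variety $X$. If moreover $P$ has no term of degree one, then $X$ can be chosen rational and simply connected.
\item[ii)] If $P=1+mE_k^{p,q}$, with $E_k^{p,q}$ inner or outer, then $P=P(X)$ for a smooth affine variety $X$.
\item[iii)] Let $a\geq1$ and $b\geq2$. Assume that $P$ has no term of degree $0<k<a$ and no outer term of degree $2\leq k<b$. Then in each dimension $n\geq1$ there is a smooth affine variety $X$ with
\[
P(X)\equiv P \pmod{t^{\min(n,\,a+b)}}.
\]
\end{itemize}
\end{theorem}

This settles the construction problem in a fixed degree, with no lower bound on any of the numbers.

\begin{corollary}\label{onedegree}
Let $k\geq1$. A collection $(h^{p,q})$ of non-negative integers is the collection of mixed Hodge numbers of $H^k(X)$ for some smooth variety $X$ if and only if it is symmetric and supported in the range \eqref{range}. One can choose $X$ affine, of any dimension $n\geq k+1$, and with $H^j(X,\Q)=0$ for $0<j<k$.
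\end{corollary}

It also determines all universal linear inequalities.

\begin{corollary}\label{linear}
Suppose that an inequality $\sum c_k^{p,q}h_k^{p,q}(X)\geq c$ with real coefficients holds for all smooth affine varieties, where the sum runs over $k\geq1$ and $p\geq q$ in the range \eqref{range}. Then all $c_k^{p,q}$ are non-negative and $c\leq0$. If only degrees $k<n$ appear, it suffices to assume the inequality in dimension $n$.
\end{corollary}

Some hypothesis on the outer terms is necessary. By part iii), every admissible polynomial is realized modulo $t^3$, but this is false modulo $t^4$ (Proposition \ref{obstruction}). We do not determine all constraints which link outer terms of different degrees.

The varieties are built from quotients $(C_1\times\ldots\times C_k)/G$, where the $C_i$ are affine curves and $G$ is an abelian group acting diagonally. A computation with characters shows that such a quotient can have mixed Hodge polynomial exactly $1+mE_k^{k,q}$. The difficulty is that it is singular. A resolution introduces new classes. The usual alternative is to make the action free by multiplying with an approximation of the universal $G$-bundle, as in the Godeaux--Serre construction or in \cite{Tot99}. This preserves the cohomology only up to a given degree.

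We show instead that the fixed points of any finite abelian group on a smooth affine variety can be removed at no cost in invariant cohomology (Theorem \ref{free}). This yields the outer case of ii). Affine modifications, in the sense of \cite{KZ99}, then turn these varieties into special fibres of one family over a curve. Each fibre contributes its reduced cohomology, shifted by two and twisted once, and in this way we reach every inner term.

We work over $\C$. Varieties are irreducible, cohomology has rational coefficients unless indicated otherwise, and $\mu_d$ is the group of $d$-th roots of unity.

Section \ref{basics} collects the facts on mixed Hodge structures that we need and gives an admissible polynomial which does not occur.

Section \ref{freeing} deals with actions of abelian groups on affine varieties.

In Section \ref{curves} we apply its result to products of curves.

Section \ref{modif} treats affine modifications and concludes with the proofs of the statements above.

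\section{Basics on Mixed Hodge Numbers}\label{basics}

We refer to \cite{Del71} and \cite{PS08} for the following facts. Pull-back maps and the K\"unneth isomorphism are morphisms of mixed Hodge structures, and mixed Hodge numbers are additive in short exact sequences. In particular
\begin{equation}\label{product}
P(X\times Y)=P(X)\,P(Y).
\end{equation}
If a finite group $G$ acts on an affine variety $Y$, then pull-back identifies $H^*(Y/G)$ with $H^*(Y)^G$. The same holds for disjoint unions of varieties, for which we also use the notation $P$.

Let $Z$ be a smooth closed subscheme of a smooth variety $Y$, and let $Z_c$ be the union of its components of codimension $c$. The sequence of the pair $(Y,Y\setminus Z)$ and the Thom isomorphism give the \textit{Gysin sequence}
\begin{equation}\label{gysin}
\cdots\to\bigoplus_c H^{j-2c}(Z_c)(-c)\to H^j(Y)\to H^j(Y\setminus Z)\to\bigoplus_c H^{j+1-2c}(Z_c)(-c)\to\cdots
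\end{equation}
It is an exact sequence of mixed Hodge structures. It is compatible with pull-back along any morphism of smooth varieties $Y'\to Y$ which is transversal to $Z$.

\begin{lemma}\label{lefschetz}
Let $X$ be a smooth affine variety and $n\geq1$. There is a smooth affine variety $X'$ of dimension $n$ with $P(X')\equiv P(X)\pmod{t^n}$.
\end{lemma}

\begin{proof}
If $\dim X\leq n$, multiply $X$ by an affine space. Otherwise embed $X$ in an affine space. A general hyperplane section $X_1$ is smooth. By the Lefschetz theorem for quasi-projective varieties \cite[Part II, \S 5.1]{GM88}, the restriction $H^j(X)\to H^j(X_1)$ is bijective for $j<\dim X_1$. Repeat this until the dimension is $n$.
\end{proof}

The next statement is not used later. It only shows that Theorem \ref{main} i) does not extend to all admissible polynomials.

\begin{proposition}\label{obstruction}
No smooth variety $X$ has $h_1^{1,0}(X)\geq3$, $h_2^{2,0}(X)=1$ and $h_3^{3,0}(X)=0$.
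\end{proposition}

\begin{proof}
The number $h_k^{k,0}(X)$ equals $h^{k,0}(V)$ for any smooth projective birational model $V$ of $X$ (cf.\ \cite[3.2.13 and 3.2.17]{Del71}). Assume that such a $V$ exists and put $g:=h^{1,0}(V)\geq 3$.

Suppose that two holomorphic $1$-forms satisfy $\alpha\wedge\beta\neq0$. For any third one we have $\alpha\wedge\beta\wedge\gamma=0$, so $\gamma=\lambda\alpha+\nu\beta$ with rational functions $\lambda,\nu$. Wedging with $\beta$ and with $\alpha$, and using $h^{2,0}=1$, we find that $\lambda$ and $\nu$ are constant. This gives $g=2$, which is excluded.

Hence the Albanese map is a fibration $f\colon V\to B$ over a smooth curve of genus $g$. By \cite[Theorem 2.1 and \S 3]{Kol86}, the sheaves $R^if_*\omega_{V/B}$ are locally free of non-negative degree. By relative duality, the sheaves $R^i:=R^if_*\OH_V$ are locally free of non-positive degree. Riemann--Roch gives $h^1(R^i)\geq(g-1)\operatorname{rk}R^i$. The Leray spectral sequence yields
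\[
0=h^3(\OH_V)=h^0(R^3)+h^1(R^2),\qquad 1=h^2(\OH_V)=h^0(R^2)+h^1(R^1).
\]
The first equation forces $R^2=0$, so $h^1(R^1)=1$. But $h^1(R^1)$ is either zero or at least $g-1\geq2$.
\end{proof}

\section{Abelian Group Actions on Affine Varieties}\label{freeing}

In this section $G$ is a finite abelian group acting faithfully on a smooth affine variety $Y$. We first describe a smallest fixed locus by equations, and then use these equations to shrink it.

\subsection{Fixed loci and semi-invariants}

The coordinate ring $A:=\C[Y]$ is the direct sum, over the characters $\chi$ of $G$, of the spaces
\[
A_\chi:=\{f\in A\mid f(gy)=\chi(g)f(y)\text{ for all }g\in G,\ y\in Y\}.
\]

\begin{definition}
We denote by $\mathcal S(Y)$ the set of subgroups $H\leq G$ whose fixed locus $Y^H$ is not empty.
\end{definition}

The action is free if and only if $\mathcal S(Y)$ consists of the trivial group alone.

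\begin{lemma}\label{equations}
Let $H$ be a non-trivial maximal element of $\mathcal S(Y)$ and put $Z:=Y^H$.
\begin{itemize}
\item[i)] $Z$ is smooth, $G$-stable and different from $Y$. Its ideal has generators $f_i\in A_{\chi_i}$, $1\leq i\leq r$, such that each $\chi_i$ is non-trivial on $H$.
\item[ii)] For every character $\psi$ of $G$ which is trivial on $H$, there is $s\in A_\psi$ such that the differential of $s|_Z$ is non-zero at every zero of $s|_Z$.
\end{itemize}
\end{lemma}

\begin{proof}
i) The set $Z$ is $G$-stable because $G$ is abelian, and $Z\neq Y$ because the action is faithful. Let $I$ be the ideal generated by all $A_\chi$ with $\chi|_H\neq1$. A point is fixed by $H$ exactly when all these functions vanish at it, so the zero set of $I$ is $Z$.

At $y\in Z$ choose local parameters $x_1,\ldots,x_N\in A$ which are eigenvectors for $H$. Number them so that $x_1,\ldots,x_c$ are those with non-trivial character; these lie in $I$. A power series in the $x_j$ on which $H$ acts by a non-trivial character belongs to $(x_1,\ldots,x_c)$. Thus $I\widehat{\OH}_{Y,y}=(x_1,\ldots,x_c)$. It follows that $Z$ is smooth and that $I$ is its ideal. Finitely many of the given generators suffice.

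ii) By maximality of $H$, the stabilizer of each $y\in Z$ equals $H$. Hence $gy\mapsto\psi(g)$ is a well defined function on the orbit of $y$. Extend it to an element of $A$ and take the component in $A_\psi$. The resulting function has value $1$ at $y$. Therefore some finite-dimensional subspace of $A_\psi$ has no common zero on $Z$. By Bertini's theorem, a general element of this subspace has the required property.
\end{proof}

\subsection{Removing the fixed points}

We set $\dim\emptyset=-1$.

\begin{proposition}\label{step}
Let $H$ be a non-trivial maximal element of $\mathcal S(Y)$. There are a smooth affine $G$-variety $Y'$ and a surjective equivariant morphism $\pi\colon Y'\to Y$ such that
\begin{itemize}
\item[i)] $\dim (Y')^H<\dim Y^H$,
\item[ii)] $\pi^*\colon H^j(Y)^G\to H^j(Y')^G$ is bijective for all $j$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $Z$, $f_i$ and $\chi_i$ as in Lemma \ref{equations}. Choose a character $\chi$ of $G$ whose restriction to $H$ has order $e\geq2$, and take $s\in A_{\chi^e}$ as in part ii) of the lemma. Define
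\begin{equation}\label{Yprime}
Y':=\Big\{(y,z,w)\in Y\times\A^1\times\A^r \ \Big|\ F:=z^e-s(y)-\sum_{i=1}^r w_if_i(y)=0\Big\},
\end{equation}
and let $\pi$ be the first projection. We let $g\in G$ act by
\[
y\mapsto gy,\qquad z\mapsto\chi(g)z,\qquad w_i\mapsto\chi(g)^e\chi_i(g)^{-1}w_i .
\]
This multiplies $F$ by $\chi(g)^e$. So $G$ acts on $Y'$ and $\pi$ is equivariant.

On the open set $f_i\neq0$ the equation can be solved for $w_i$. Hence over $Y\setminus Z$ the map $\pi$ is a locally trivial bundle with fibre $\A^r$.

The restriction of $F$ to $Z\times\A^{1+r}$ is $z^e-s|_Z$. Its differential is non-zero at each of its zeros. This is clear if $z\neq0$, and it follows from the choice of $s$ if $z=0$. Consequently $Y'$ is smooth also over $Z$, and it meets $Z\times\A^{1+r}$ transversally. In other words, $\pi$ is transversal to $Z$. Moreover
\[
\pi^{-1}(Z)=Z'\times\A^r,\qquad Z':=\{(y,z)\in Z\times\A^1\mid z^e=s(y)\}.
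\]
In particular $\pi$ is surjective. By transversality $\pi^{-1}(Z)$ is nowhere dense in $Y'$. Its complement is irreducible, so $Y'$ is a smooth affine variety.

i) The group $H$ acts by a non-trivial character on each of the coordinates $z,w_1,\ldots,w_r$. Therefore
\[
(Y')^H=\{y\in Z\mid s(y)=0\}\times\{0\}.
\]
By the choice of $s$, its zero set contains no component of $Z$.

ii) We compare the Gysin sequences \eqref{gysin} of $Z\subset Y$ and $\pi^{-1}(Z)\subset Y'$. They remain exact after taking $G$-invariants. On the open parts, $\pi^*$ is an isomorphism because the fibres are affine spaces.

For the closed parts, let $Z'_c$ be the preimage of $Z_c$ in $Z'$. The group $H$ fixes $Z_c$ pointwise and acts on $z$ through its surjection $\chi|_H$ onto $\mu_e$. Hence $Z'_c/H=Z_c$, and
\[
\pi^*\colon H^*(Z_c)\longrightarrow H^*(Z'_c\times\A^r)^H
\]
is a $G$-equivariant isomorphism. It therefore induces an isomorphism on $G$-invariants. The five lemma concludes the proof.
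\end{proof}

\begin{theorem}\label{free}
Let a finite abelian group $G$ act faithfully on a smooth affine variety $Y$. Then there are a smooth affine variety $X$ and a surjective morphism $X\to Y/G$ which induces isomorphisms of mixed Hodge structures
\[
H^j(Y)^G=H^j(Y/G)\stackrel{\sim}{\longrightarrow}H^j(X)\quad\text{for all } j.
\]
\end{theorem}

\begin{proof}
If the action is not free, choose a maximal $H\in\mathcal S(Y)$ and apply Proposition \ref{step}. Since $\pi$ is equivariant and surjective, the action on $Y'$ is faithful and $\mathcal S(Y')\subseteq\mathcal S(Y)$. If $H$ still belongs to $\mathcal S(Y')$, it is maximal there, and we repeat the construction with the same $H$. After at most $\dim Y^H+1$ steps, $H$ has no fixed point.

By induction on the cardinality of $\mathcal S(Y)$ we obtain a smooth affine variety $\widetilde Y$ with a free action, and a surjective equivariant morphism $\widetilde Y\to Y$ which is an isomorphism on invariant cohomology. Put $X:=\widetilde Y/G$.
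\end{proof}

\begin{remark}
For $G=\{\pm1\}$ acting on $\A^r$ by scalars, \eqref{Yprime} is the quadric $z^2=1+\sum w_iy_i$, and $X$ has the homotopy type of $\mathbb{RP}^{2r}$. This quadric is the well known affine substitute for the affine space with doubled origin; see \cite{ADF17} for its homotopy type. The idea of smoothing a quotient by multiplying points, at the price of separatedness, goes back to the bug-eyed covers of \cite{Kol92}. For general $G$ we allow the cover $Z'\to Z$ to ramify, which is why the construction has to be iterated.
\end{remark}

\section{Products of Affine Curves and their Invariants}\label{curves}

We now realize the outer elementary polynomials with arbitrary multiplicity. We use two families of smooth affine curves:
\[
C_d:=\{y^2=x^d+1\}\subset\A^2\quad (d\geq3\text{ odd}),\qquad T_d:=\mathbb P^1\setminus\mu_d\quad(d\geq2).
\]
On both, $\zeta\in\mu_d$ acts by $x\mapsto\zeta x$. For $j\in\mathbb Z/d\mathbb Z$ we write $H^*(-)_j$ for the part of the complex cohomology on which each $\zeta^*$ is multiplication by $\zeta^j$.

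\begin{lemma}\label{characters}
For both curves, $H^*(-)_0=H^0(-,\C)$, and $H^*(-)_j$ is a line in $H^1(-,\C)$ for $1\leq j\leq d-1$. The Hodge type of this line is
\begin{itemize}
\item[i)] $(1,0)$ for $C_d$ if $j<d/2$, and $(0,1)$ for $C_d$ if $j>d/2$,
\item[ii)] $(1,1)$ for $T_d$.
\end{itemize}
\end{lemma}

\begin{proof}
The smooth completion of $C_d$ has genus $(d-1)/2$ and a single point at infinity. So it has the same $H^1$ as $C_d$. Its holomorphic forms have the basis $x^{j-1}dx/y$ with $1\leq j\leq(d-1)/2$, and complex conjugation gives the remaining characters.

The space $H^1(T_d,\C)$ is of type $(1,1)$ and has dimension $d-1$. A basis is given by the logarithmic forms $x^{j-1}dx/(x^d-1)$ with $1\leq j\leq d-1$. Neither curve has cohomology in degree two.
\end{proof}

The group in the next proof, acting on a power of the completion of $C_d$, is taken from \cite[\S 3.2]{Sch15}. We compute the invariants from the characters of the factors, as is done for compact curves there and in \cite[\S 3]{FG16}.

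\begin{proposition}\label{outer}
Let $k\geq1$, $0\leq q\leq k$ and $m\geq1$. There is a smooth affine variety $X$ with $P(X)=1+mE_k^{k,q}$.
\end{proposition}

\begin{proof}
Define $d$ and $Y$ by
\[
\begin{array}{lll}
d:=2m+1, & Y:=C_d^{\,k-q}\times T_d^{\,q} & \text{if } q<k,\\[3pt]
d:=m+1, & Y:=T_d^{\,k} & \text{if } q=k.
\end{array}
\]
The group $\mu_d^k$ acts faithfully on $Y$, factor by factor. Consider its subgroup
\[
G:=\{(\zeta_1,\ldots,\zeta_k)\in\mu_d^k\mid\zeta_1\cdots\zeta_k=1\}.
\]
If $Y_1,\ldots,Y_k$ are the factors of $Y$, K\"unneth's formula gives
\[
H^*(Y,\C)=\bigoplus_{j_1,\ldots,j_k}H^*(Y_1)_{j_1}\otimes\cdots\otimes H^*(Y_k)_{j_k}.
\]
The character $\zeta_1^{j_1}\cdots\zeta_k^{j_k}$ is trivial on $G$ if and only if $j_1=\ldots=j_k$ in $\mathbb Z/d\mathbb Z$. Call this common value $j$.

By Lemma \ref{characters}, the value $j=0$ contributes $H^0(Y,\C)$, and every other value contributes one line in degree $k$. If $q<k$, this line has type $(k,q)$ for $1\leq j\leq m$ and type $(q,k)$ for $m<j\leq2m$. If $q=k$, all $m$ lines have type $(k,k)$. Hence $P(Y/G)=1+mE_k^{k,q}$, and Theorem \ref{free} provides $X$.
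\end{proof}

\section{Affine Modifications and the Main Theorem}\label{modif}

It remains to produce the inner terms and to add them up without creating products. One construction does both. It is an affine modification in the sense of \cite{KZ99}. That it models a suspension by $\mathbb P^1$, also with several degenerate fibres over a contractible base, is shown in motivic homotopy theory by Asok, Dubouloz and {\O}stv{\ae}r \cite{ADO21}. We prove the cohomological version that we need.

\begin{proposition}\label{glue}
Let $B$ be a smooth affine curve. Let each of $M_1,\ldots,M_\ell$ be a smooth affine variety or a non-empty finite set. Then there is a smooth affine variety $X$, birational to $B\times\A^N$ for some $N$, with
\[
P(X)=P(B)+t^2uv\sum_{i=1}^{\ell}\big(P(M_i)-1\big).
\]
If $B=\A^1$, then $X$ is simply connected.
\end{proposition}

\begin{proof}
Embed all $M_i$ as closed subschemes of positive codimension in one affine space $\A^N$. Choose a set $S=\{b_1,\ldots,b_\ell\}$ of distinct points of $B$, and put $B^\circ:=B\setminus S$. Consider the smooth closed subschemes
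\[
M:=\bigsqcup_i\ \{b_i\}\times M_i\ \subset\ D:=S\times\A^N\ \subset\ B\times\A^N.
\]
Let $X$ be the complement of the strict transform of $D$ in the blow-up of $B\times\A^N$ along $M$. It is a smooth variety. Over an affine open set $\operatorname{Spec}R$ on which $D$ has an equation $\tau$ and $M$ has ideal $J$, it is $\operatorname{Spec}R[J/\tau]$. So the morphism $X\to B\times\A^N$ is affine, and $X$ is affine.

Near $b_i$, the projection $f\colon X\to B$ is the deformation to the normal cone of $M_i\subset\A^N$ (see \cite[\S 5.1]{Ful98}). Thus $f$ is smooth and surjective, $f^{-1}(B^\circ)=B^\circ\times\A^N$, and $f^{-1}(b_i)$ is the total space of the normal bundle of $M_i$. In particular $H^*(f^{-1}(b_i))=H^*(M_i)$.

Pull-back by $f$ maps the Gysin sequence of $S\subset B$ to that of $f^{-1}(S)\subset X$, and it is an isomorphism on the open parts. A morphism of long exact sequences in which every third arrow is bijective yields an exact sequence of Mayer--Vietoris type. In our case it reads
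\[
\cdots\to H^{j-2}(S)(-1)\stackrel{\iota_j}{\longrightarrow}H^j(B)\oplus\bigoplus_iH^{j-2}(M_i)(-1)\to H^j(X)\to H^{j-1}(S)(-1)\to\cdots
\]
The source of $\iota_j$ is zero for $j\neq2$. The map $\iota_2$ is injective because no $M_i$ is empty. Hence the sequence breaks into short exact sequences of mixed Hodge structures, and these give the formula for $P(X)$.

Finally let $B=\A^1$. The group $\pi_1(B^\circ\times\A^N)=\pi_1(B^\circ)$ surjects onto $\pi_1(X)$, and it is generated by conjugates of small loops around the points $b_i$. Since $f$ is smooth and surjective, it has a holomorphic section over a small disc around each $b_i$. So these loops are trivial in $\pi_1(X)$.
\end{proof}

\begin{remark}\label{shift}
The inequalities $p,q\leq k-1$ and $p+q\geq k$ say precisely that the triple $(k-2,p-1,q-1)$ satisfies \eqref{range}. Hence the inner elementary polynomials are exactly the products $t^2uv\,E$ with $E$ elementary. The case $E=E_0^{0,0}=1$ is included.
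\end{remark}

\begin{corollary}\label{blocks}
Let $E$ be an elementary polynomial of degree $k\geq 0$ and let $m\geq0$. Then $1+mE=P(M)$, where $M$ is a finite set if $k=0$ and a smooth affine variety if $k\geq1$.
\end{corollary}

\begin{proof}
If $m=0$, take a point. Otherwise we use induction on $k$. For $k=0$ take $m+1$ points. If $E$ is outer, use Proposition \ref{outer}. If $E$ is inner, write $E=t^2uv\,E'$ and choose $M'$ with $P(M')=1+mE'$. Then apply Proposition \ref{glue} with $B=\A^1$, $\ell=1$ and $M_1=M'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
i) By Remark \ref{shift} and the hypothesis, we can write
\[
P=1+gE_1^{1,0}+\delta E_1^{1,1}+t^2uv\sum_{i=1}^{\ell}m_iE_i
\]
with elementary polynomials $E_i$ and non-negative integers $g,\delta,m_i$. Let $B$ be a smooth projective curve of genus $g$ with $\delta+1$ points removed, so that
\[
P(B)=1+gE_1^{1,0}+\delta E_1^{1,1}.
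\]
By Corollary \ref{blocks} there are $M_i$ with $P(M_i)=1+m_iE_i$. The variety $X$ of Proposition \ref{glue} satisfies $P(X)=P$. If $g=\delta=0$, then $B=\A^1$, so $X$ is rational and simply connected.

ii) This is contained in Corollary \ref{blocks}.

iii) Write $P=P_0+\sum_i m_iE_i$, where the $E_i$ are outer elementary polynomials of degree at least two, the $m_i$ are positive, and $P_0$ satisfies the hypothesis of i). By i), ii) and \eqref{product}, there is a smooth affine variety $X'$ with
\[
P(X')=P_0\cdot\prod_i(1+m_iE_i).
\]
The polynomial $P_0-1$ is divisible by $t^a$, and each $E_i$ is divisible both by $t^a$ and by $t^b$. So all products $(P_0-1)E_i$ and $E_iE_j$ are divisible by $t^{a+b}$. It follows that $P(X')\equiv P\pmod{t^{a+b}}$. Lemma \ref{lefschetz} adjusts the dimension.
\end{proof}

\begin{proof}[Proof of Corollary \ref{onedegree}]
The conditions are necessary by Deligne's theorem. For the converse, apply Theorem \ref{main} iii) to $P=1+t^k\sum h^{p,q}u^pv^q$ with $a=k$ and $b=\max(k,2)$. For $n\geq k+1$ we have $\min(n,a+b)\geq k+1$.
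\end{proof}

\begin{proof}[Proof of Corollary \ref{linear}]
Evaluating the inequality on a variety with polynomial $1+mE_k^{p,q}$ gives $m\,c_k^{p,q}\geq c$ for every $m\geq0$. Hence $c\leq0$ and $c_k^{p,q}\geq0$. For the last assertion, first apply Lemma \ref{lefschetz} to these varieties.
\end{proof}

\begin{thebibliography}{ADF17}

\bibitem[ADF17]{ADF17}
A.~Asok, B.~Doran, and J.~Fasel.
\newblock Smooth models of motivic spheres and the clutching construction.
\newblock {\em Int. Math. Res. Not.}, 2017(6):1890--1925, 2017.

\bibitem[AD{\O}21]{ADO21}
A.~Asok, A.~Dubouloz, and P.~A. {\O}stv{\ae}r.
\newblock Geometric models for algebraic suspensions.
\newblock arXiv:2112.08241, 2021.

\bibitem[Ara16]{Ara16}
D.~Arapura.
\newblock Geometric Hodge structures with prescribed Hodge numbers.
\newblock In {\em Recent advances in Hodge theory}, volume 427 of {\em London Math. Soc. Lecture Note Ser.}, pages 414--421. Cambridge University Press, 2016.

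\bibitem[Del71]{Del71}
P.~Deligne.
\newblock Th\'eorie de Hodge, II.
\newblock {\em Publ. Math. IH\'ES}, 40:5--57, 1971.

\bibitem[FG16]{FG16}
D.~Frapporti and C.~Glei{\ss}ner.
\newblock On threefolds isogenous to a product of curves.
\newblock {\em J. Algebra}, 465:170--189, 2016.

\bibitem[Ful98]{Ful98}
W.~Fulton.
\newblock {\em Intersection theory}.
\newblock Springer, second edition, 1998.

\bibitem[GM88]{GM88}
M.~Goresky and R.~MacPherson.
\newblock {\em Stratified Morse theory}.
\newblock Springer, 1988.

\bibitem[Kol86]{Kol86}
J.~Koll\'ar.
\newblock Higher direct images of dualizing sheaves I.
\newblock {\em Ann. of Math.}, 123:11--42, 1986.

\bibitem[Kol92]{Kol92}
J.~Koll\'ar.
\newblock Cone theorems and bug-eyed covers.
\newblock {\em J. Algebraic Geom.}, 1:293--323, 1992.

\bibitem[KZ99]{KZ99}
Sh.~Kaliman and M.~Zaidenberg.
\newblock Affine modifications and affine hypersurfaces with a very transitive automorphism group.
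\newblock {\em Transform. Groups}, 4:53--95, 1999.

\bibitem[PS08]{PS08}
C.~Peters and J.~Steenbrink.
\newblock {\em Mixed Hodge structures}.
\newblock Springer, 2008.

\bibitem[PS19]{PS19}
M.~Paulsen and S.~Schreieder.
\newblock The construction problem for Hodge numbers modulo an integer.
\newblock {\em Algebra Number Theory}, 13:2427--2434, 2019.

\bibitem[Sch15]{Sch15}
S.~Schreieder.
\newblock On the construction problem for Hodge numbers.
\newblock {\em Geom. Topol.}, 19:295--342, 2015.

\bibitem[Sim04]{Sim04}
C.~Simpson.
\newblock The construction problem in K\"ahler geometry.
\newblock In {\em Different faces of geometry}, volume~3 of {\em Int. Math. Ser.}, pages 365--402. Springer, 2004.

\bibitem[Tot99]{Tot99}
B.~Totaro.
\newblock The Chow ring of a classifying space.
\newblock In {\em Algebraic $K$-theory (Seattle, 1997)}, volume~67 of {\em Proc. Sympos. Pure Math.}, pages 249--281. Amer. Math. Soc., 1999.

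\end{thebibliography}

\end{document}
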